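\documentclass{amsart}
\def\d{\delta}
\def\ra{\rightarrow}
\def\bZ{{\bf Z}}
\def\bQ{{\bf Q}}
\def\bC{{\bf C}}
\def\bF{{\bf F}}
\def\cO{\mathcal O}
\def\cF{\mathcal F}
\newcommand{\dm}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Differential eigenforms from the congruence relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F32, 11F85}

\begin{abstract}
Buium attached to each classical newform of weight $2$ a family of
$\d$-modular eigenforms of weight $0$ and order $2$. We give a short proof of
his theorem, in which these forms are defined by a closed formula. The formula
makes sense because of the Eichler--Shimura congruence relation, and the
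independence assertions are read off from the Tate curve.
\end{abstract}

\maketitle

\section{Introduction}

A $\d$-modular form \cite{difmod} is, loosely, a function of elliptic curves
over $p$-adic rings which may involve the Fermat quotient
$\d x=(\phi(x)-x^p)/p$ of a Frobenius lift $\phi$. Hecke operators act on such
forms. Let $f=\sum a_nq^n$ be a newform of weight $2$ on $\Gamma_1(N)$ whose
coefficient field has degree $g$. Buium \cite{eigen} proved that, for large
$p$, there are $g$ linearly independent $\d$-modular forms $f^{\sharp}$ of
weight $0$ and order $2$ whose Hecke eigenvalues are conjugates of those of
$f$. He also proved that they are not combinations of $\phi$-powers of $f$ with
isogeny covariant coefficients.

In \cite{eigen} the forms are pulled back from $\d$-characters of the Abelian
variety attached to $f$. The supply of $\d$-characters comes from a rank
estimate in the theory of arithmetic jet spaces \cite{char}. Eigenvectors are
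found by diagonalization, and are transferred to the modular curve by the
Manin--Drinfeld theorem and a density argument. The independence from $f$ rests
on the structure theory of isogeny covariant forms and $\d$-Serre operators in
\cite[Chapter 8]{book}.

We keep the plan of pulling back a $\d$-character, but use none of these tools.
Our forms are given by
\begin{equation}\label{formula}
f^{\sharp}(P)=\log_{\eta}\Bigl(\bigl(p+\dm{p}^{-1}(\phi^2-T_p\phi)\bigr)
[mP-C]\Bigr).
\end{equation}
Here $P$ is a point of the modular curve, $C$ is a sum of $m$ cusps with
$T_lC=(l+1)C$, and $\log_{\eta}$ is the formal logarithm of the differential
$\eta$ on $J_1(N)$ defined by a conjugate of $f$. By the congruence relation
the argument of $\log_{\eta}$ is zero modulo $p$, so the series converges.
Every operation in the formula commutes with the Hecke operators. Finally we
evaluate at the Tate curve, with $\phi(q)=q^p$. There $f^{\sharp}$ exhibits the
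coefficients $a_n/n$, while the isogeny covariant forms that could occur in a
relation with $f$ all vanish. Thus one computation gives both independence
assertions. From the theory of $\d$-modular forms we need only the definitions.

Several ingredients have precedents. For an elliptic curve over $\bZ_p$, Buium
\cite{cr97} identified the expansion at the origin of the $\d$-character of
\cite{char} as $\frac1p(\phi^2-a_p\phi+p)\log$, a series whose integrality is
closely related to Honda's theory \cite{honda}. This is used in
\cite[Section 6]{eigen} to expand $f^{\sharp}$ when $g=1$, once its existence
is known, and it is the closest antecedent of (\ref{formula}). The difference
is that we apply the polynomial in $\phi$ to the point, before the logarithm,
which turns a local expansion into a global definition. Moving points into the
kernel of reduction by such a polynomial is a familiar device in work on the
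Manin--Mumford conjecture; cf.\ \cite{hru}. It is also akin to Coleman
integration \cite{col}, whose links with Buium's theory are explored in
\cite{DP}; see also the rigid analytic approach to $\d$-characters in
\cite[Section 3]{DSa}. The general structure of $\d$-characters has been
studied, through jet spaces and crystalline cohomology, in \cite{BS,GPS,pan}.
Mapping a curve to its Jacobian by means of a Hecke stable class is standard
for Shimura curves \cite{zhang}. Functional equations for the expansions of
isogeny covariant forms go back to \cite{difmod,barcau}, and the specialization
$\d q=0$ occurs in \cite[Sections 6, 7]{eigen}.

Section 2 contains the definitions, a lemma on isogeny covariant forms, and the
statement of the theorem. Section 3 collects what we need about modular curves.
The $\d$-characters are constructed in Section 4, and the theorem is proved in
Section 5.

\section{Main concepts}

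The definitions below are those of \cite{difmod,eigen}.

\subsection{Prolongation sequences}
Let $N>4$ and let $p\geq5$ be a prime not dividing $N$. Let
$R=R_p=\hat{\bZ}_p^{ur}$, with fraction field $K$ and Frobenius lift $\phi$. A
{\it $p$-derivation} along a ring homomorphism $\varphi:S\ra S'$ is a map
$\d:S\ra S'$ with $\d1=0$ and
\begin{align*}
\d(x+y)&=\d x+\d y-\textstyle\sum_{i=1}^{p-1}\frac1p\binom pi
\varphi(x)^i\varphi(y)^{p-i},\\
\d(xy)&=\varphi(x)^p\d y+\varphi(y)^p\d x+p\,\d x\,\d y.
\end{align*}
It gives a second ring homomorphism $\phi(x):=\varphi(x)^p+p\,\d x$. A {\it
prolongation sequence} $S^*$ is a chain of $R$-algebra maps
$\varphi:S^n\ra S^{n+1}$, $n\geq0$, with $p$-derivations along them which
commute with $\varphi$ and are compatible with the Fermat quotient of $R$.
Morphisms are families of $R$-algebra maps commuting with $\varphi$ and $\d$.
All $S^n$ are taken Noetherian and $p$-adically complete; they may have
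$p$-torsion. We omit $\varphi$ from the notation.

A Noetherian, $p$-adically complete, torsion free $R$-algebra $S$, with a
Frobenius lift extending that of $R$, defines a {\it constant} sequence
$S^n=S$. We will use $R$, $R[[q]]$, and the $p$-adic completion $B$ of
$R((q))$, with
\[
\phi\Bigl(\sum c_nq^n\Bigr)=\sum\phi(c_n)q^{np}.
\]
The inclusions $R\subset R[[q]]\subset B$ are morphisms of prolongation
sequences.

\subsection{$\d$-modular forms}
Let $w=\sum_{i=0}^rn_i\phi^i\in\bZ[\phi]$ and put $\deg w=\sum n_i$. Consider
triples $(E,\alpha,\omega)$ consisting of an elliptic curve over $S^0$, an
embedding $\alpha:\bZ/N\bZ\ra E$ of group schemes, and an invertible $1$-form.
A {\it $\d$-modular form} $h$ of weight $w$ and order $r$ assigns an element of
$S^r$ to each $S^*$ and each isomorphism class of triples, functorially in
$S^*$, so that replacing $\omega$ by $\lambda\omega$ multiplies the value by
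$\prod\phi^i(\lambda)^{-n_i}$. Such forms make up an $R$-module
$M^r(\Gamma_1(N),R,w)$. Sums and products are taken in the graded ring
$\bigcup_r\bigoplus_wM^r(\Gamma_1(N),R,w)$.

A form $G$ of weight $w$, with $\deg w$ even, is {\it isogeny covariant} if
\[
G(E_1,\alpha_1,\omega_1)=(\deg u)^{-\deg w/2}\,G(E_2,\alpha_2,\omega_2)
\]
whenever $u:E_1\ra E_2$ is an isogeny of degree prime to $p$ with
$u\alpha_1=\alpha_2$ and $u^*\omega_2=\omega_1$. Let $I$ be the $R$-linear span
of all isogeny covariant forms.

\subsection{$\d$-eigenforms}
A form $h$ of weight $0$ depends only on $P=(E,\alpha)$. For a prime
$l\nmid Np$ one sets
\begin{equation}\label{hecke}
(T(l)h)(P)=\sum_{i=0}^lh(P_i),\qquad P_i=(E/H_i,\alpha\bmod H_i),
\end{equation}
where the $H_i$ are the subgroups of order $l$. The sum is computed over a
finite \'etale cover $\tilde S$ of $S^0$ trivializing $E[l]$, using the unique
prolongation sequence structure on $S^*\otimes_{S^0}\tilde S$ extending that of
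$S^*$.

Let $f=\sum a_nq^n\in S_2(\Gamma_1(N),\bC)$ be a newform, $\cO_f$ the ring
generated by the $a_n$, and $K_f$ its fraction field. We call $h$ a {\it
$\d$-eigenform belonging to $f$ with exponent $0$} if $h\neq0$ and
$T(l)h=\chi(a_l)h$ for all primes $l\nmid Np$, where $\chi$ is a homomorphism
to $R$ from the ring generated by these $a_l$. An embedding
$\rho:\cO_f[1/N,\zeta_N]\ra R$, where $\zeta_N=e^{2\pi i/N}$, turns $f$ into a
$\d$-modular form $f^{\rho}$ of weight $2$ and order $0$. The form
$f^{\rho\phi^i}:=\phi^i\circ f^{\rho}$ has weight $2\phi^i$.

\subsection{Fourier expansions}
Given $\rho$, equip the Tate curve $Tate(q)={\bf G}_m/q^{\bZ}$ over $B$ with
the level structure $1\mapsto\rho(\zeta_N)$ and its canonical $1$-form. For a
$\d$-modular form $h$, let $h(q)\in B$ be its value on this triple and the
constant sequence $B$.

\begin{lemma}\label{vanish}
If $h$ has weight $0$ and lies in the $I$-linear span of the forms
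$f^{\rho\phi^i}$, $i\geq0$, then $h(q)=0$.
\end{lemma}

\begin{proof}
Taking components of weight $0$, we write $h$ as a sum of terms
$G\cdot f^{\rho\phi^i}$ with $G$ isogeny covariant of weight $-2\phi^i$. The
identity of ${\bf G}_m$ induces an isogeny $Tate(q^2)\ra Tate(q)$ of degree $2$
which respects the level structures and the canonical $1$-forms; cf.\
\cite[1.11]{katz}. The substitution $q\mapsto q^2$ commutes with $\phi$, so the
value of $G$ on $Tate(q^2)$ is $G(q^2)$. Hence $G(q^2)=2G(q)$. If
$G(q)=\sum_{n\in\bZ}c_nq^n$, this says that $c_n=0$ for odd $n$ and
$c_n=2c_{2n}$ for all $n$. So $G(q)=0$.
\end{proof}

\subsection{The forms $f^{\sharp}$}
The following is Theorem 2.5 of \cite{eigen}.

\begin{theorem}[Buium]\label{main}
Let $N>4$, let $f\in S_2(\Gamma_1(N),\bC)$ be a newform, and put
$g=[K_f:\bQ]$. If $p$ is large enough then, for every embedding
$\rho:\cO_f[1/N,\zeta_N]\ra R_p$, the module $M^2(\Gamma_1(N),R_p,0)$ contains
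forms $f_1^{\sharp},\dots,f_g^{\sharp}$ with the following properties.

1) Each is a $\d$-eigenform belonging to $f$ with exponent $0$.

2) None lies in the $I$-linear span of
$\{f^{\rho},f^{\rho\phi},f^{\rho\phi^2},\dots\}$.

3) They are linearly independent over $R_p$.
\end{theorem}

\section{Review of Eichler--Shimura}

General references are \cite{DI,DS}. Let $Y=Y_1(N)$ be the curve over
$\bZ[1/N]$ classifying pairs $(E,\alpha)$, let $X=X_1(N)$ be its smooth
compactification, and let $J=J_1(N)$ be the Jacobian of $X$, an Abelian scheme
over $\bZ[1/N]$. For primes $l\nmid N$ and $d\in(\bZ/N\bZ)^{\times}$, the rules
\[
T_l(E,\alpha)=\sum_{i=0}^l(E/H_i,\alpha\bmod H_i),\qquad
\dm{d}(E,\alpha)=(E,d\alpha)
\]
extend to commuting operators on divisors of $X_{\bC}$. They induce
endomorphisms of $J$ defined over $\bZ[1/N]$, denoted by the same symbols.

\begin{theorem}[Eichler--Shimura; {\cite[Theorem 8.7.2]{DS}}]\label{ES}
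Let $Fr$ and $Ver$ be the Frobenius and Verschiebung of $J_{\bF_p}$. Then
$T_p=Fr+\dm{p}Ver$. Consequently
\[
Fr^2-T_p\,Fr+p\dm{p}=0\quad\text{in }\ {\rm End}(J_{\bF_p}).
\]
\end{theorem}

We also use three standard facts.

(a) The pair $(Tate(q),\zeta_N)$ extends to a point
$P_q\in X(\bZ[1/N,\zeta_N][[q]])$ whose value at $q=0$ is the cusp $\infty$.

(b) Let $f=\sum a_nq^n$ be a newform of weight $2$ on $\Gamma_1(N)$ and let
$F\subset\bC$ be a number field containing $K_f$ and $\zeta_N$. There is an
invariant $1$-form $\eta_f$ on $J_F$ whose pull-back along $[P_q-\infty]$ is
$\sum a_nq^{n-1}dq$, and $T_l^*\eta_f=a_l\eta_f$ for $l\nmid N$. (It
corresponds to $2\pi if(z)dz$, and is defined over $F$ by the $q$-expansion
principle \cite[Section 12]{DI}.)

(c) The coefficients of $f$ are algebraic integers, and for each embedding
$\sigma:K_f\ra\bC$ the series $f^{\sigma}=\sum\sigma(a_n)q^n$ is again a
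newform on $\Gamma_1(N)$ \cite[Section 6.5]{DS}.

Now put $C=\sum_{d\in(\bZ/N\bZ)^{\times}}\dm{d}\infty$, let $m=\deg C$, and
define a morphism over $\bZ[1/N,\zeta_N]$ by
\[
\beta:X\ra J,\qquad\beta(P)=[mP-C].
\]

\begin{lemma}\label{beta}
Let $l\nmid N$ be prime and let $P=(E,\alpha)$ be a point of $Y$ over a
$\bZ[1/Nl,\zeta_N]$-algebra that trivializes $E[l]$. With $P_i$ as in
(\ref{hecke}), we have $\sum_i\beta(P_i)=T_l\beta(P)$.
\end{lemma}

\begin{proof}
On the upper half plane, $T_l$ sends $z$ to the sum of the $l$ points $(z+i)/l$
and the point $\dm{l}(lz)$. So $T_l\infty=l\cdot\infty+\dm{l}\infty$, and
$T_lC=(l+1)C$. For complex $P$ we get
\[
\sum_i\beta(P_i)=[mT_lP-(l+1)C]=T_l[mP-C].
\]
The two sides are morphisms to $J$ from the finite \'etale cover of $Y$
classifying bases of $E[l]$. That cover is smooth over $\bZ[1/Nl,\zeta_N]$, so
morphisms to $J$ which agree on its complex points are equal.
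\end{proof}

\section{$\d$-characters}

Choose coordinates $t=(t_1,\dots,t_s)$ on the formal group of $J_R$, with group
law $\cF$. If an $R$-algebra $S$ is complete for an ideal $\mathfrak a$, then
$t$ identifies
\[
J(\mathfrak a):=\ker\bigl(J(S)\ra J(S/\mathfrak a)\bigr)
\]
with the set of $s$-tuples in $\mathfrak a$, under the law $\cF$.

Let $\eta$ be an invariant $1$-form on $J_R$ such that
$T_l^*\eta=\lambda_l\eta$, with $\lambda_l\in R$, for all $l\nmid Np$. Let
$L\in K[[t]]$ be its formal logarithm, defined by $dL=\eta$ and $L(0)=0$. By
differentiation one sees that
\begin{equation}\label{L}
L(\cF(t,t'))=L(t)+L(t'),\qquad L(T_l(t))=\lambda_lL(t).
\end{equation}
The next lemma is well known; we include the proof because $S$ may have
$p$-torsion.

\begin{lemma}\label{log}
For $p$-adically complete $R$-algebras $S$, evaluation of $L$ gives a
homomorphism $\log_{\eta}:J(pS)\ra S$, functorial in $S$, with
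$\log_{\eta}\circ\,T_l=\lambda_l\log_{\eta}$.
\end{lemma}

\begin{proof}
The partial derivatives of $L$ lie in $R[[t]]$, so by Euler's identity the
degree $n$ part of $L$ lies in $\frac1nR[t]$. The numbers $p^{n-1}/n$ are
$p$-integral and tend to $0$. Hence $\Lambda(x):=L(px)/p$ is a restricted power
series over $R$ (its coefficients tend to $0$). For a point with coordinates
$px$, $x\in S^s$, we define $\log_{\eta}$ to be $p\Lambda(x)$. If $px=px'$,
then $\Lambda(x)-\Lambda(x')$ lies in the ideal generated by the $x_i-x_i'$,
which is killed by $p$. So the value is well defined. The stated properties
follow on putting $t=px$, $t'=px'$ in (\ref{L}), since $\cF(px,px')/p$ and
$T_l(px)/p$ are also restricted series over $R$.
\end{proof}

Since $J$, $T_l$ and $\dm{d}$ are defined over $\bZ[1/N]$, every ring
homomorphism between $R$-algebras, $R$-linear or not, induces a homomorphism on
points of $J$ commuting with all $T_l$ and $\dm{d}$. In particular, for each
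prolongation sequence $S^*$ we have a homomorphism
\[
D:=p+\dm{p}^{-1}(\phi^2-T_p\phi):J(S^0)\ra J(S^2)
\]
which commutes with all $T_l$ and is functorial in $S^*$.

\begin{proposition}\label{psi}
The image of $D$ lies in $J(pS^2)$. The resulting homomorphism
\[
\psi:=\log_{\eta}\circ\,D:J(S^0)\ra S^2
\]
is functorial in $S^*$ (that is, it is a $\d$-character of order $2$) and has
the following properties.

1) $\psi\circ T_l=\lambda_l\psi$ for all $l\nmid Np$.

2) If $S^*$ is the constant sequence $R[[q]]$ and $v\in J(qR[[q]])$, then
\[
\psi(v)-pL(v)\in K[[q^p]].
\]
Here $L(v)\in K[[q]]$ is obtained by substituting the coordinates of $v$ in
$L$.
\end{proposition}

\begin{proof}
The maps $S^0\ra S^2/pS^2$ induced by $\phi$ and $\phi^2$ are $x\mapsto x^p$
and $x\mapsto x^{p^2}$. The $p$-th power map of an $\bF_p$-algebra acts on
points of $J$ as $Fr$. So if $Q\in J(S^0)$ has image $\bar Q$ in $J(S^2/pS^2)$,
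then $DQ$ has image
\[
\dm{p}^{-1}\bigl(Fr^2-T_p\,Fr+p\dm{p}\bigr)\bar Q,
\]
which is $0$ by Theorem \ref{ES}. Functoriality and assertion 1 now follow from
Lemma \ref{log}.

For assertion 2, note that $\phi$ maps $R[[q]]$ into $R[[q^p]]$ and $q$ to
$q^p$. So $Dv=pv+v'$ with $v'\in J(q^pR[[q^p]])$. The coordinates of $Dv$ lie
in $pqR[[q]]$, so $\log_{\eta}(Dv)=L(Dv)$: modulo any power of $q$ the two
sides are the same finite sum. By (\ref{L}) we get $\psi(v)=pL(v)+L(v')$, and
$L(v')\in K[[q^p]]$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\sigma_1,\dots,\sigma_g$ be the embeddings of $K_f$ in $\bC$, and let $F$
be the field generated by their images and $\zeta_N$. By (c) the $f^{\sigma_j}$
are distinct normalized eigenforms, hence linearly independent. So there is an
$n_0$ such that the matrix $(\sigma_j(a_n))_{j\leq g,\,n\leq n_0}$ has rank
$g$. Let $p>\max(N,n_0)$ be any prime unramified in $F$.

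Since $p$ is unramified, $\rho$ extends to an embedding $\rho:F\ra K$. Put
$\chi_j=\rho\circ\sigma_j:\cO_f\ra R$. View the forms $\eta_{f^{\sigma_j}}$ of
(b) on $J_K$ by means of $\rho$, and choose $k\geq0$ so that all
$\eta_j:=p^k\eta_{f^{\sigma_j}}$ extend to $J_R$. Then
$T_l^*\eta_j=\chi_j(a_l)\eta_j$. Let $L_j$ and $\psi_j$ be attached to $\eta_j$
as in Section 4, and define
\[
f_j^{\sharp}(P):=\psi_j(\beta(P))\in S^2\qquad\text{for }P\in Y(S^0).
\]
This rule is functorial in $S^*$, so it is a $\d$-modular form of weight $0$
and order $2$. For $l\nmid Np$, Lemma \ref{beta} and Proposition \ref{psi},
applied to $S^*\otimes_{S^0}\tilde S$, give
\begin{equation}\label{eig}
(T(l)f_j^{\sharp})(P)=\psi_j\Bigl(\sum_i\beta(P_i)\Bigr)
=\psi_j(T_l\beta(P))=\chi_j(a_l)f_j^{\sharp}(P).
\end{equation}

Next we evaluate at the Tate curve. Put $v=[P_q-\infty]\in J(qR[[q]])$, so that
$\beta(P_q)=\beta(\infty)+mv$. Functoriality along $R\subset R[[q]]\subset B$
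gives
\[
f_j^{\sharp}(q)=\psi_j(\beta(\infty))+m\psi_j(v),\qquad
\psi_j(\beta(\infty))\in R.
\]
By (b), the series $L_j(v)$ has differential
$p^k\sum\chi_j(a_n)q^{n-1}dq$. So assertion 2 of Proposition \ref{psi} yields
\begin{equation}\label{exp}
f_j^{\sharp}(q)\in mp^{k+1}\sum_{n\geq1}\frac{\chi_j(a_n)}{n}q^n+K[[q^p]].
\end{equation}
As $p>n_0$, the coefficients of $q,\dots,q^{n_0}$ in these $g$ series form a
matrix of rank $g$. Hence the series $f_j^{\sharp}(q)$ are linearly
independent, which proves assertion 3 of the theorem. In particular they are
non-zero. Assertion 1 now follows from (\ref{eig}), and assertion 2 from Lemma
\ref{vanish}. \qed

\begin{remark}
1) The bound $n_0$ serves only for assertion 3, since the coefficient of $q$ in
(\ref{exp}) is always non-zero. If one invokes strong multiplicity one (a
newform is determined by almost all of its $a_l$), then the $f_j^{\sharp}$ have
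distinct systems of eigenvalues, and so are independent. The theorem therefore
holds for every $p\geq5$ which is prime to $N$ and unramified in $K_f$.

2) The rule $\psi_j\circ\beta$ is defined on all of $X$. As in \cite{eigen},
the Manin--Drinfeld theorem (cuspidal divisors of degree $0$ are torsion in
$J$) shows that it vanishes at the cusps. This was not needed above.

3) Lemma 2.3 of \cite{eigen} says that the form $h$ of our Lemma \ref{vanish}
is itself zero. We do not reprove that stronger statement. By (\ref{exp}),
Theorem \ref{main} requires only $h(q)=0$.
\end{remark}

\end{document}
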